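\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\E}{\mathbb E}\newcommand{\R}{\mathbb R}\newcommand{\A}{\mathcal A}
\newcommand{\cS}{\mathcal S}\newcommand{\cC}{\mathcal C}\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}\newtheorem{lemma}{Lemma}

\title{Two-Way Fixed-Effects Quantile Regression on Sparse Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies quantile regression with worker and firm effects in matched data. The number of effects may be a fixed fraction of the sample size $n$, and nothing is assumed about the shape of the mobility network. After a vanishing fraction of the observations is removed and the check loss is smoothed with a Cauchy kernel, the slope estimator is asymptotically normal at rate $\sqrt n$, and a delete-one jackknife gives valid confidence intervals for its centre. When the regressors are drawn independently around additive means, this centre is a positively weighted average of the quantile effects. When the number of observations per effect grows like a power of $n$ and the densities are smooth enough, a jackknife based on random thinning removes the incidental parameter bias, both from the slope and from the variance components of the effects. The main proof rests on a dimension-free bound for the second differences of the profiled criterion.
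\end{abstract}

\section{Introduction}

Much of what is known about firm pay premiums comes from regressions of wages on worker and firm effects, following Abowd, Kramarz, and Margolis (1999). The data form a sparse network: a worker is seen a few times, at a few firms, and most firms have few movers. For least squares this regime is well understood (Cattaneo, Jansson, and Newey, 2018; Jochmans and Weidner, 2019; Verdier, 2020; Kline, Saggio, and S\o lvsten, 2020).

For quantile regression (QR), the theory has required many observations per effect. With individual effects only, the estimator of Koenker (2004) was analysed by Kato, Galvao, and Montes-Rojas (2012) and Galvao, Gu, and Volgushev (2020), and its smoothed version by Galvao and Kato (2016). Chiang and Wu (2026) and Arellano, Higgins, and Weidner (2026) obtain its bias for $N=o(T^3)$. Chiang, Galvao, Wei, and Wu (2026), henceforth CGWW, treat two sets of effects in a complete panel with $N\asymp T$. Each effect is then estimated from about $\sqrt n$ observations. They leave matched data as an open problem.

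Two things change in matched data. The fitted effects are inconsistent, so there is no true value about which to expand. And each fitted effect depends on the whole sample, so the criterion does not split into independent pieces as it does in a short one-way panel.

This paper develops a limit theory for that regime. The main result, Theorem~\ref{thm:clt}, shows that a smoothed QR slope is asymptotically normal at rate $\sqrt n$ on every network. It needs no condition on degrees, connectivity or leverage. It allows heteroskedasticity, discrete regressors and dependence within small clusters. Theorem~\ref{thm:var} supplies valid confidence intervals.

With bounded degrees, a single quantile restriction generally gives only bounds on the slope (Rosen, 2012), so one must ask what the estimator is centred at. Theorem~\ref{thm:centre} shows that, for independently drawn regressors, the centre is a positively weighted average of the true effects. The incidental parameter problem then mixes quantile levels, but it cannot create an effect where there is none. In the model of CGWW, placed on any network, the centre is within $C(d^{-1}\log d+h)$ of the true slope, where $d$ is the number of observations per effect and $h$ is the bandwidth.

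When $d$ grows, the bias can be removed. Theorem~\ref{thm:bc} gives centred normal inference on every network with $d\ge n^{1/s+\eta}$, where $s$ is the smoothness of the error distributions and $\eta>0$ is arbitrary. It also covers the variance of the firm effects at a quantile and their covariance with the worker effects.

The closest precedent for Theorem~\ref{thm:clt} is Lei, Bickel, and El Karoui (2018). They prove normality of M-estimators with proportionally many regressors by a second-order Poincar\'e inequality. They assume a strongly convex loss, errors that are smooth functions of independent Gaussians, and high-level design conditions, and they leave variance estimation open. Louart (2026) also assumes strong convexity. Losses with a bounded score are excluded from both. We use self-concordance (Nesterov and Nemirovskii, 1994), the discrete normal approximation of Chatterjee (2008) and the graph partitioning of Kannan, Vempala, and Vetta (2004). The new ingredients are Lemmas~\ref{lem:response} and~\ref{lem:spread}, and the argument that the jackknife is conservative in probability.

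Theorem~\ref{thm:centre}(a) is in the tradition of Yitzhaki (1996) and Angrist, Chernozhukov, and Fern\'andez-Val (2006). For one-way panels, Arellano, Higgins, and Weidner (2026) and Chiang and Wu (2026) already express the mean score as an average over quantile levels. The correction in Theorem~\ref{thm:bc} is a generalised jackknife (Schucany, Gray, and Owen, 1971; Dhaene and Jochmans, 2015), averaged over random subsamples as in Li, Shi, and Zheng (2024). Other routes to higher-order corrections are given by Higgins (2026) and Bonhomme, Jochmans, Newey, and Weidner (2026).

All results concern smoothed estimators. Whether the unsmoothed estimator is asymptotically normal at bounded degree is not settled here, and no simulations are reported. Section~\ref{sec:model} sets out the model, Section~\ref{sec:main} the limit law, and Section~\ref{sec:inf} inference. The proofs are in the appendices.

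\subsection*{Notation}
We write $|\cdot|$ for the Euclidean norm or the size of a set, $\|\cdot\|$ for the spectral norm, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ for the usual vector norms, and $\odot$ for the entrywise product. The check loss is $\rho_\tau(r)=r\psi_\tau(r)$, with $\psi_\tau(r)=\tau-\ind(r\le0)$. Constants $c,C>0$ may change between uses. They may depend on $\tau$, $p$, a fixed bandwidth and the constants in the assumptions, but not on $n$ or the network. The symbol $\lesssim$ hides a power of $\log n$. Estimators are defined arbitrarily on events of vanishing probability.

\section{Model, estimator, and assumptions}\label{sec:model}

\subsection{Model and estimator}

Observation $j=1,\dots,n$ consists of an outcome $y_j$, regressors $x_j\in\R^p$, a worker $i(j)$ and a firm $e(j)$. The \emph{network} has the $k$ workers and firms as nodes and one edge for each observation. It is nonrandom and may change arbitrarily with $n$. Put $d=n/k$, let $X$ have rows $x_j'$, and let $\A=\{v\in\R^n:v_j=\alpha_{i(j)}+\gamma_{e(j)}\}$. The QR model is
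\begin{equation}\label{eq:model}
y_j=\alpha_{i(j),0}+\gamma_{e(j),0}+x_j'\beta_0+\varepsilon_j,\qquad \Pr(\varepsilon_j\le0\mid x_j)=\tau .
\end{equation}
Theorems~\ref{thm:clt} and~\ref{thm:var} hold whether or not \eqref{eq:model} is true.

\emph{Pruning.} Put $\varphi=(\log n)^{-2}$. For a set $N$ of nodes let $\vol(N)$ be the sum of their degrees, and let $\mu(N)=\vol(N)+d|N|$, computed in the original network. As long as some connected component $\cC$ has a subset $N$ with $\mu(N)\le\mu(\cC)/2$ that is joined to $\cC\setminus N$ by fewer than $\varphi\mu(N)$ edges, delete those edges. This removes $O(n/\log n)$ observations on every network (Lemma~\ref{lem:prune}). From now on $n$, $X$, $\A$ and $\vol$ refer to the retained sample, while $d$ keeps its original value.

\emph{Estimator.} Fix any $h>0$. Convolving the quantile score with a Cauchy kernel, in the manner of Fernandes, Guerre, and Horta (2021), gives
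\[
\psi(r)=\tau-\tfrac12+\tfrac1\pi\arctan(r/h),\qquad \rho(r)=\int_0^r\psi .
\]
Define the profiled criterion and its score by
\[
L(w)=\min_{v\in\A}\sum_j\rho(w_j-v_j),\qquad Q(b)=L(y-Xb),\qquad S(b)=-\nabla Q(b).
\]
The estimator $\widehat\beta$ minimises $Q$, and its \emph{centre} $\beta_n$ minimises $\E Q$.

\subsection{Assumptions}

Fix constants $K$ and $c_0>0$.
\begin{enumerate}[label=\textbf{A\arabic*.}]
\item \textbf{Sampling.} The observations form independent clusters, each of size at most $K$, and $|x_j|\le K$.
\item \textbf{Outcomes.} $\min_{v\in\A}\sum_j\E|y_j-v_j|\le Kn$, and one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item Each $y_j$ lies in a nonrandom interval of length $K$.
\item Clusters are single observations. For each bounded set of $b$ there is a constant $K'$ such that each $y_j-x_j'b$ has a distribution function $F$ and a density $f$ with $\min(F,1-F)\le K'f$.
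\end{enumerate}
\item \textbf{Rank.} With probability tending to one, for all unit vectors $\ell$ and all $v\in\A$, at least $c_0n$ observations have $|x_j'\ell-v_j|\ge c_0$.
\end{enumerate}

Laws may differ across clusters and change with $n$. A cluster may be a job spell or a worker's whole history. If the assumptions hold before pruning, they hold after it with different constants. Condition A2(b) covers location--scale models with Gaussian, logistic or $\chi^2_3$ errors, including the simulation designs of CGWW. Condition A3 says that the regressors are not nearly additive. It holds if the $x_j$ are independent, $\Var(x_j)\succeq cI$ and $k\le(1-c)n$ (Lemma~\ref{lem:rank}). Two observations per worker can therefore suffice.

The results may be applied conditionally. Suppose that $y_j=A_j+x_j'B_j$ with bounded $B_j$, and that the regressors are drawn independently of each other and of the $(A_j,B_j)$. Given the latter, A1 and A2(a) hold. The errors may then have any serial or cross-sectional dependence.

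\section{Main asymptotic result}\label{sec:main}

Put $H_n=n^{-1}\E\nabla^2Q(\beta_n)$, $V_n=n^{-1}\Var S(\beta_n)$ and $\Omega_n=H_n^{-1}V_nH_n^{-1}$.

\begin{theorem}\label{thm:clt}
Under A1--A3, on any sequence of networks, $\beta_n$ is unique and bounded for large $n$, the eigenvalues of $H_n$ lie in $[c,C]$, and $\|V_n\|\le C$. Moreover,
\begin{equation}\label{eq:lin}
\sqrt n(\widehat\beta-\beta_n)=H_n^{-1}n^{-1/2}S(\beta_n)+o_p(1),
\end{equation}
and the bounded Lipschitz distance between the law of this vector and $\mathcal N(0,\Omega_n)$ tends to zero.
\end{theorem}

The score in \eqref{eq:lin} is not a sum of independent terms, and the proof in Appendix~\ref{app:clt} treats it in four steps. First, the matrix of second differences of $Q$ with respect to pairs of clusters has bounded spectral norm, for any space $\A$. Second, a flow argument shows that, after pruning, no small set of observations carries the information on the slope. Third, the score can therefore be replaced by a difference quotient of $Q$. Fourth, the first step makes Stein's method applicable to that quotient.

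The next result describes the centre.

\begin{theorem}\label{thm:centre}
Assume A1--A3 and let $n$ be large.
\begin{enumerate}[label=(\alph*)]
\item Let $y_j=A_j+x_j'B_j$, where the $x_j$ are independent of each other and of all the $(A_j,B_j)$. Suppose that $\Var(x_j)\succeq c_0I$ and that each column of $\E X$ lies in $\A$. Then
\[
\beta_n=\Bigl(\sum_j\E W_j\Bigr)^{-1}\sum_j\E[W_jB_j],\qquad W_j=\omega_j(x_j-\tilde x_j)(x_j-\tilde x_j)',
\]
where $\tilde x_j$ is an independent copy of $x_j$ and $\omega_j\ge0$ is given in \eqref{eq:omega}.
\item If \eqref{eq:model} holds with $\tau=1/2$, and $(X,-\varepsilon)$ has the same law as $(X,\varepsilon)$, then $\beta_n=\beta_0$.
\item Let \eqref{eq:model} hold with independent observations, and let the law of $(x_j,\varepsilon_j)$ depend only on the worker. Suppose that $\Var(x_j)\succeq c_0I$ and $\E e^{c_0|\varepsilon_j|}\le K$. Suppose also that $f_j(0\mid x)\ge c_0$ and that $f_j(\cdot\mid x)$ and its derivative are bounded by $K$ on $[-c_0,c_0]$, where $f_j$ is the conditional error density. Then there is a constant $C$, not depending on $h$, such that
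\[
|\beta_n-\beta_0|\le C(d^{-1}\log d+h)\qquad\text{whenever } d\ge C,\ h\le1/C.
\]
\end{enumerate}
\end{theorem}

To read part (a), take the model $y_j=\alpha_{i(j)}(U_j)+\gamma_{e(j)}(U_j)+x_j'\beta(U_j)$ with uniform ranks $U_j$. For a scalar regressor, $\beta_n$ is a convex combination of the quantile effects $\beta(u)$. The weight $\omega_j$ is small unless observation $j$ lies near the fitted quantile. If $\beta(u)$ has one sign, so has $\beta_n$. If it is constant, there is no bias at any degree. The condition on $\E X$ holds under the sampling assumption of CGWW, in which the law of $x_j$ depends only on the worker.

\section{Bias correction and inference}\label{sec:inf}

\subsection{Jackknife standard errors}

Let $Q^{(g)}$ be the profiled criterion of the retained sample without cluster $g$. Let $\nabla_\delta$ denote the vector of central difference quotients with step $\delta=n^{-2/5}$, and let $\bar b$ be $\widehat\beta$ rounded to the grid $n^{-1/2}\mathbb Z^p$. Put $J_g=\nabla_\delta(Q-Q^{(g)})(\bar b)$ and $\bar J=\exp\sqrt{\log n}$, and define
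\[
\widehat V=\frac1n\sum_g\bigl\{J_gJ_g'\ind(|J_g|\le\bar J)+\bar J^2I\,\ind(|J_g|>\bar J)\bigr\},\qquad
\widehat H=\frac{\nabla^2Q(\widehat\beta)}n,\qquad \widehat\Omega=\widehat H^{-1}\widehat V\widehat H^{-1}.
\]

\begin{theorem}\label{thm:var}
Under A1--A3, $\ell'\widehat\Omega\ell\ge\ell'\Omega_n\ell-o_p(1)$ for each $\ell$. Hence, if $\liminf\ell'\Omega_n\ell>0$ and $z_\varpi$ is the $1-\varpi/2$ normal quantile, the interval $\ell'\widehat\beta\pm z_\varpi(\ell'\widehat\Omega\ell/n)^{1/2}$ covers $\ell'\beta_n$ with probability at least $1-\varpi-o(1)$. Its length is $O_p(\bar Jn^{-1/2})=O_p(n^{-1/2+o(1)})$.
\end{theorem}

The interval may be conservative. The inequality of Efron and Stein (1981) bounds only the mean of a jackknife variance, and the work in Appendix~\ref{app:var} is to obtain a bound in probability.

\subsection{A thinning jackknife that removes the bias}

We now let $d$ grow and the bandwidth shrink. Condition A2 is no longer needed.
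\begin{enumerate}[label=\textbf{A\arabic*.},start=4]
\item \textbf{Smoothness.} The regressors are nonrandom and \eqref{eq:model} holds. The distribution function of each $\varepsilon_j$ has $s\ge2$ derivatives bounded by $K$ on $[-c_0,c_0]$, and its density satisfies $f_j(0)\ge c_0$.
\item \textbf{Bandwidth.} For some $\eta>0$, $h_n\le n^{-1/(2s)-\eta}$ and $dh_n^2\ge n^\eta$.
\end{enumerate}
Such a bandwidth exists whenever $d\ge n^{1/s+\eta'}$ for some $\eta'>0$. A complete panel with $N\asymp T$ is covered once $s\ge3$.

Let $\cS$ be the span of $\A$ and the columns of $X$. An element of $\cS$ determines a slope and centred effects $\mathring\alpha$ and $\mathring\gamma$, which have mean zero over the observations of each connected component. The parameter $\Phi$ is one of
\[
\ell'\beta,\qquad \frac1n\sum_j\mathring\alpha_{i(j)}^2,\qquad \frac1n\sum_j\mathring\gamma_{e(j)}^2,\qquad\frac1n\sum_j\mathring\alpha_{i(j)}\mathring\gamma_{e(j)} .
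\]
For the last three, assume that the true centred effects are bounded by $K$. They are the usual variance components if the retained network is connected, and within-component quantities otherwise. Let $\Phi_0$ be the true value and $D\Phi_0$ the derivative there. Define $\chi\in\cS$ and $\sigma_n$ by
\[
\sum_j\chi_jf_j(0)t_j=D\Phi_0[t]\quad(t\in\cS),\qquad\sigma_n^2=\Var\sum_j\chi_j\psi_\tau(\varepsilon_j).
\]

Let $K_0$ be an infinitely differentiable symmetric kernel on $[-1,1]$ with integral one and vanishing moments of orders $1,\dots,s-1$. Put $\widetilde\psi(r)=\tau-1+\int_{-\infty}^{r/h_n}K_0$. As a pilot, use the convex smoothed QR fit with bandwidth $h_n$ and a nonnegative smooth symmetric kernel on $[-1,1]$.

For $\lambda=1,\dots,m$, keep each cluster independently with probability $1/\lambda$. Find the $\widehat y\in\cS$, nearest to the pilot in maximum norm, that solves
\[
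\sum_{j\text{ kept}}t_j\widetilde\psi(y_j-\widehat y_j)=0\qquad(t\in\cS).
\]
Let $\bar\Phi_\lambda$ be the average of $\Phi(\widehat y)$ over $R_n$ independent thinnings, and put
\[
\widehat\Phi=\sum_{\lambda=1}^m(-1)^{\lambda-1}\binom m\lambda\bar\Phi_\lambda .
\]
With the residuals $\widehat\varepsilon_j$ of the fit for $\lambda=1$, define $\widehat\chi\in\cS$ by $\sum_j\widehat\chi_j\widetilde\psi'(\widehat\varepsilon_j)t_j=D\Phi(\widehat y)[t]$ for $t\in\cS$. Put $\widehat\sigma^2=\sum_g\{\sum_{j\in g}\widehat\chi_j\widetilde\psi(\widehat\varepsilon_j)\}^2$.

\begin{theorem}\label{thm:bc}
Assume A1 and A3--A5, and let $R_n\to\infty$ with $R_n\le n$. There is an $m_0$, depending only on $\eta$, such that for every fixed $m\ge m_0$, on any sequence of networks with $\liminf n\sigma_n^2>0$,
\[
\widehat\Phi-\Phi_0=\sum_j\chi_j\psi_\tau(\varepsilon_j)+o_p(\sigma_n),\qquad\widehat\sigma/\sigma_n\to_p1,\qquad(\widehat\Phi-\Phi_0)/\widehat\sigma\Rightarrow\mathcal N(0,1).
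\]
Always $\sigma_n\lesssim n^{-1/2}$. For a slope contrast with $\ell\neq0$ and independent observations, $\sigma_n\asymp n^{-1/2}$.
\end{theorem}

The leading term is the usual QR influence function, so the correction has no first-order cost in variance. The value of $m_0$ given by the proof is large and has not been optimised.

\appendix
\section{Proof of Theorem~\ref{thm:clt}}\label{app:clt}

\subsection{Responses to a single cluster}

In this subsection $\A$ is any subspace of $\R^n$. Put $\kappa=\psi'$, so that $\kappa(r)=h/\{\pi(h^2+r^2)\}$ and
\begin{equation}\label{eq:sc}
|\kappa'|\le C\kappa^{3/2},\qquad|\kappa''|\le C\kappa^2 .
\end{equation}
Let $r(w)$ be the residual vector attaining $L(w)$. Then $q(w):=\psi(r(w))=\nabla L(w)$ is orthogonal to $\A$ and has entries in $(\tau-1,\tau)$. Put $\kappa_j=\kappa(r_j(w))$ and $D=\diag(\kappa_j)$. Let $\Pi$ be the orthogonal projection onto $\mathcal V=D^{1/2}\A$, and let $R=I-\Pi$. Differentiating the conditions $r-w\in\A$ and $q\perp\A$ gives
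\begin{equation}\label{eq:diff}
D^{1/2}\,dr=RD^{1/2}\,dw,\qquad\nabla^2L=D^{1/2}RD^{1/2}.
\end{equation}
For $z\in\R^n$ put $u=u(w,z)=RD^{1/2}z$. We use the Schur test: a matrix whose absolute row sums are at most $C'$ and whose absolute column sums are at most $C''$ has spectral norm at most $\sqrt{C'C''}$. As an operator on any $\ell^s$, it has norm at most $\max(C',C'')$.

\begin{lemma}\label{lem:response}
For each cluster $g$, let $a_g$ and $\tilde a_g$ be vectors supported on $g$ with entries bounded by $M\ge1$. Put $\Gamma_M=\exp\exp(C\sqrt M)$. For all $w$ and $z$:
\begin{enumerate}[label=(\roman*)]
\item $\sum_g|z'\{q(w+a_g)-q(w)\}|^s\le\Gamma_M\sum_j|u_j|^s$ for $1\le s\le3$;
\item the matrix with entries $L(w+a_g+\tilde a_l)-L(w+a_g)-L(w+\tilde a_l)+L(w)$ has spectral norm at most $\Gamma_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $C_1$ denotes any quantity bounded by $\exp(C\sqrt M)$.

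\textbf{1. Reduction to a uniformly convex problem.} Let $\|a\|_1\le2KM$. By \eqref{eq:sc} and \eqref{eq:diff}, along the path $w+ta$ the derivative of each $\log\kappa(r_j)$ is at most $C(a'\nabla^2L\,a)^{1/2}$ in absolute value. Also,
\[
\int_0^1a'\nabla^2L(w+ta)\,a\,dt=a'\{q(w+a)-q(w)\}\le\|a\|_1 .
\]
Hence, on every such path, each $\kappa(r_j)$ stays within a factor $C_1$ of $\kappa_j$.

From now on $r$, $D$ and $\Pi$ are evaluated at $w$. Define $\phi_j$ by $\phi_j(0)=\phi_j'(0)=0$, taking $\phi_j''(t)$ to be the ratio $\kappa(r_j+t\kappa_j^{-1/2})/\kappa_j$, smoothly truncated outside the range just found. Then $\phi_j''(0)=1$ and $1/C_1\le\phi_j''\le C_1$. By \eqref{eq:sc}, the third and fourth derivatives of $\phi_j$ are bounded by $C_1$.

Put $U(a)=D^{1/2}\{r(w+a)-r(w)\}$. The truncation is inactive between $0$ and $U_j(a)$. Applying the $\phi_j$ coordinatewise and using $q\perp\A$, we get
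\begin{equation}\label{eq:local}
\begin{gathered}
U(a)\in D^{1/2}a+\mathcal V,\qquad\phi'(U(a))=D^{-1/2}\{q(w+a)-q(w)\}\perp\mathcal V,\\
L(w+a)-L(w)-q(w)'a=\sum_j\phi_j(U_j(a)).
\end{gathered}
\end{equation}

\textbf{2. The response matrix.} Let $\mathsf U(t)$ have columns $U(ta_g)$, and let $\dot{\mathsf U}$ be its derivative in $t$. Let $\mathsf A$ have columns $D^{1/2}a_g$. These have disjoint supports, so $\|\mathsf A\|\le C_1$. By \eqref{eq:local}, the columns of $\dot{\mathsf U}-\mathsf A$ lie in $\mathcal V$ and those of $\phi''(\mathsf U)\odot\dot{\mathsf U}$ lie in $\mathcal V^\perp$. It follows that the columns of $\dot{\mathsf U}$, and hence those of $\mathsf U$, have norms at most $C_1$. It also follows that
\[
\dot{\mathsf U}=R\mathsf A-\Pi(\mathsf E\odot\dot{\mathsf U}),\qquad\mathsf E_{jg}=\phi_j''(\mathsf U_{jg})-1,\qquad|\mathsf E_{jg}|\le C_1|\mathsf U_{jg}| .
\]
By the Cauchy--Schwarz inequality, the absolute column sums of $\mathsf E\odot\dot{\mathsf U}$ are at most $C_1$, and its absolute row sums are at most $C_1\|\mathsf U\|\|\dot{\mathsf U}\|$. The Schur test gives $\|\dot{\mathsf U}\|\le C_1+C_1(\|\mathsf U\|\|\dot{\mathsf U}\|)^{1/2}$. Thus $\|\dot{\mathsf U}\|\le C_1(1+\|\mathsf U\|)$, and Gronwall's inequality gives $\|\mathsf U(1)\|\le\Gamma_M$.

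Write $\mathsf U=\mathsf U(1)$, and define $\widetilde{\mathsf U}$ from the $\tilde a_g$ in the same way. The matrix $\mathsf U\odot\mathsf U$ has row and column sums at most $\|\mathsf U\|^2$. Since $|\phi_j'(t)-t|\le C_1t^2$, the Schur test also gives $\|\phi'(\mathsf U)\|\le\Gamma_M$, after enlarging $C$.

\textbf{3. First differences.} Since $u\perp\mathcal V$, \eqref{eq:local} gives
\[
z'\{q(w+a_g)-q(w)\}=u'\phi'(U(a_g))=u'D^{1/2}a_g+O\Bigl(C_1\sum_j|u_j|\mathsf U_{jg}^2\Bigr).
\]
The Schur test on $\ell^s$ proves (i).

\textbf{4. Second differences.} Put $\gamma_{gl}=\sum_j\mathsf U_{jg}^2\widetilde{\mathsf U}_{jl}^2$. This matrix has row and column sums at most $\Gamma_M$. By \eqref{eq:local}, $U(a_g+\tilde a_l)$ minimises $\sum_j\phi_j$ on an affine space that contains $U^*=U(a_g)+U(\tilde a_l)$. By uniform convexity, the value at $U^*$ exceeds the minimum by at most
\[
C_1|\Pi\phi'(U^*)|^2=C_1\bigl|\Pi\{\phi'(U^*)-\phi'(U(a_g))-\phi'(U(\tilde a_l))\}\bigr|^2\le C_1\gamma_{gl}.
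\]
Next, integrating $\phi_j''(t+t')=\phi_j''(t)+\phi_j''(t')-1+O(C_1|tt'|)$ over a rectangle gives
\[
\phi_j(t+t')-\phi_j(t)-\phi_j(t')=t'\phi_j'(t)+t\phi_j'(t')-tt'+O\{C_1(tt')^2\}.
\]
The matrix in (ii) therefore equals $\phi'(\mathsf U)^\top\widetilde{\mathsf U}+\mathsf U^\top\phi'(\widetilde{\mathsf U})-\mathsf U^\top\widetilde{\mathsf U}$ plus a matrix with entries $O(C_1\gamma_{gl})$. Step~2 and the Schur test prove (ii).
\end{proof}

\subsection{No small set of observations dominates}

\begin{lemma}\label{lem:spread}
On the pruned network, let $\|z\|_\infty\le K$ and $\bar r=1+\|r(w)\|_1/n$. Then $|u|^2\le Cn$,
\[
\sum_j|u_j|^{7/3}\le C(\bar r/\varphi)^{7/6}n,\qquad\sum_j|u_j|^3\le C(\bar r/\varphi)^{3/2}n^{5/4}.
\]
\end{lemma}

\begin{proof}
The first bound holds because $R$ is a projection. For the others, let $a$ be a unit vector supported on a set $J$ of observations. Write $\Pi a=D^{1/2}v$ with $v_j=\theta_{i(j)}-\theta_{e(j)}$. Then
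\begin{equation}\label{eq:flow}
a'u=z'(D^{1/2}a-Dv)\le C\sqrt{|J|}+C\sum_j\kappa_j|v_j| .
\end{equation}
Fix $M\ge1$ and call an edge bad if $|r_j|>M$. At most $\bar rn/M$ edges are bad, and the others have $\kappa_j\ge c/M^2$.

Consider a component $\cC$ with $n_\cC$ edges, of which $b_\cC$ are bad. Let $J_\cC$ and $a_\cC$ be the parts of $J$ and $a$ in it. As $\Pi$ acts on each component separately, $\sum_{j\in\cC}\kappa_jv_j^2\le|a_\cC|^2$. Let $N_t$ be the set of nodes of $\cC$ with $\theta>t$, and let $\partial_t$ be the set of edges leaving $N_t$. The vector $Dv-D^{1/2}a$ is orthogonal to the element $\ind\{i(j)\in N_t\}-\ind\{e(j)\in N_t\}$ of $\A$. Hence
\begin{equation}\label{eq:flux}
\sum_{j\in\partial_t}\kappa_j|v_j|\le C\sqrt{|J_\cC|}\,|a_\cC|\qquad\text{for every }t.
\end{equation}

Put $\nu_\cC=(n_\cC/M+b_\cC)/\varphi$. Let $\mathcal I$ be the interval of levels $t$ at which both $N_t$ and $\cC\setminus N_t$ have volume at least $\nu_\cC$. For $t\in\mathcal I$, Lemma~\ref{lem:prune} shows that $\partial_t$ has at least $n_\cC/M$ edges that are not bad. Edge $j$ lies in $\partial_t$ for a set of levels of length $|v_j|$. So
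\[
\operatorname{length}(\mathcal I)\,\frac{n_\cC}M\le\sum_{j\in\cC\text{ not bad}}|v_j|\le CM\sqrt{n_\cC}\,|a_\cC| .
\]
Call an edge inner if it lies in $\partial_t$ only for $t\in\mathcal I$. Integrating \eqref{eq:flux} over $\mathcal I$ gives
\[
\sum_{j\text{ inner}}\kappa_jv_j^2\le CM^2|a_\cC|^2(|J_\cC|/n_\cC)^{1/2}.
\]
The sets $N_t$ are nested, so the other edges all touch one of two node sets of volume less than $\nu_\cC$. There are at most $2\nu_\cC$ of them. Applying the Cauchy--Schwarz inequality within components and then across them,
\[
\sum_j\kappa_j|v_j|\le C\sum_\cC|a_\cC|\bigl\{M(n_\cC|J_\cC|)^{1/4}+\sqrt{\nu_\cC}\bigr\}\le CM(n|J|)^{1/4}+C\sqrt{\bar rn/(M\varphi)} .
\]
Take $M=(n/|J|)^{1/6}$ and maximise \eqref{eq:flow} over $a$. This gives $\sum_{j\in J}u_j^2\le C(\bar r/\varphi)\,n(|J|/n)^{1/6}$ for every $J$. The $m$th largest $|u_j|$ is therefore at most $C(\bar r/\varphi)^{1/2}(n/m)^{5/12}$. Summing powers over $m$ proves the lemma.
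\end{proof}

\subsection{Expansion of the slope}\label{app:exp}

Subtracting an element of $\A$ from $y$ changes nothing, so assume $\sum_j\E|y_j|\le Kn$. Put $Y=1+\|y\|_1/n$. Under A2(b), each $y_j$ has uniformly exponential tails about its median. In both cases of A2, therefore, $Y$ has bounded moments and $Y\le C$ with probability tending to one. Since $c|r|-C\le\rho(r)\le|r|$, we have $\bar r\le CY$ at $w=y-Xb$ for bounded $b$.

Below, $b$ ranges over a fixed large ball, $\ell$ is a unit vector and $z=X\ell$. Let $\xi_g$ be the data of cluster $g$, and let $\Delta_gZ$ be the change in a statistic $Z$ when $\xi_g$ is replaced by an independent copy $\xi_g'$. With $\Var_g$ the variance over $\xi_g$ alone, the Efron--Stein inequality reads
\[
\Var Z\le\sum_g\E\Var_gZ=\tfrac12\sum_g\E(\Delta_gZ)^2=\sum_g\E(\Delta_gZ)_+^2 .
\]

\textbf{1. Curvature.} By \eqref{eq:diff}, $\ell'\nabla^2Q\,\ell=|u|^2=\min_{v\in\A}\sum_j\kappa_j(z_j-v_j)^2\le Cn$. Differentiate this minimum by the envelope theorem, and use \eqref{eq:sc} and Lemma~\ref{lem:spread}:
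\begin{equation}\label{eq:third}
|\partial_\ell^3Q|=\Bigl|\sum_j\kappa'(r_j)\kappa_j^{-3/2}u_j^3\Bigr|\lesssim Y^{3/2}n^{5/4}.
\end{equation}
Mixed third derivatives obey the same bound, by polarisation.

On the event in A3, $Q(b)\ge cn|b|-Cn$ for all $b\in\R^p$. Also $Q\ge-Cn$ always, and $\E Q(0)\le Cn$. So $\beta_n$ exists and is bounded. If in addition $Y\le C$, all but $c_0n/2$ of the residuals are bounded by a constant, and A3 gives $\nabla^2Q\succeq cnI$. Hence $\beta_n$ is unique, $cI\preceq H_n\preceq CI$, and $\E S(\beta_n)=0$.

\textbf{2. Moments.} We claim that, uniformly in $b$,
\begin{equation}\label{eq:mom}
\sum_g\E|\Delta_g\ell'S(b)|^2\le Cn,\qquad\sum_g\E|\Delta_g\ell'S(b)|^{7/3}\lesssim n .
\end{equation}
Recall that $\ell'S=z'q(w)$. Changing the entries of $z$ in one cluster changes this by $O(1)$. Under A2(a), the claim then follows from Lemmas~\ref{lem:response}(i) and~\ref{lem:spread}.

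Under A2(b), let $G(w_j)=\sum_{l\ne j}z_lq_l(w)$, with the other observations held fixed. Then $|\Delta_j\ell'S|\le|G(w_j)-G(w_j')|+C$, and $|G'(w_j)|\le C(1+|u_j|)$ by \eqref{eq:diff}. Let $w^0$ be a median of $w_j$. For $s\in\{2,7/3\}$,
\[
\E|G(w_j)-G(w^0)|^s\le\int s|G-G(w^0)|^{s-1}|G'|\min(F,1-F)\le sK'\,\E\bigl\{|G(w_j)-G(w^0)|^{s-1}|G'(w_j)|\bigr\}.
\]
This is the usual passage from an isoperimetric to a Poincar\'e inequality. H\"older's inequality gives $\E|\Delta_j\ell'S|^s\le C(1+\E|u_j|^s)$, and Lemma~\ref{lem:spread} completes the proof of \eqref{eq:mom}.

\textbf{3. Linearisation.} By \eqref{eq:mom}, $\|\Var S(b)\|\le Cn$. So $Q(b)-Q(b')$ has standard deviation at most $C\sqrt n|b-b'|$. With $\delta=n^{-2/5}$, \eqref{eq:third} shows that $\ell'\nabla^2Q(b)\ell$ differs from
\[
\delta^{-2}\{Q(b+\delta\ell)-2Q(b)+Q(b-\delta\ell)\}
\]
by $\lesssim Y^{3/2}n^{17/20}$. Each entry of $\nabla^2Q(b)$ thus has standard deviation $O(n^{9/10})$. With \eqref{eq:third},
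\[
Q(\beta_n+t/\sqrt n)-Q(\beta_n)=-t'S(\beta_n)/\sqrt n+\tfrac12t'H_nt+o_p(1)
\]
uniformly on compact sets of $t$. Convexity gives \eqref{eq:lin}, as in Hjort and Pollard (1993). It also follows that $\widehat H-H_n=O_p(n^{-1/10})$.

Now fix a nonrandom sequence $b_n=\beta_n+O(n^{-1/2})$, and put
\[
T=\ell'S(\beta_n),\qquad Z=-\ell'\nabla_\delta Q(b_n).
\]
By \eqref{eq:third}, $|Z-\ell'S(b_n)|\lesssim Y^{3/2}\delta^2n^{5/4}=Y^{3/2}n^{9/20}$. The standard deviation of $\ell'S(b_n)-T$ is $O(n^{9/10-1/2})$. Hence
\begin{equation}\label{eq:close}
\Var(Z-T)=o(n).
\end{equation}

\subsection{Normal approximation}\label{app:normal}

\textbf{1. Reduction to bounded ranges.} Under A2(b), call $j$ outlying if $y_j$ differs from its median by more than $M_n=(\log\log n)^{3/2}$. This has probability at most $e^{-cM_n}$. Generate observation $j$ from two independent variables. The first, $O_j$, says whether it is outlying and, if so, gives its value. The second, $\bar\xi_j$, is a draw from its law given that it is not outlying.

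Redrawing $O_j$ changes the data only if one of the two draws is outlying. On that event the old and new observations are distributed as for independent copies. So the Efron--Stein inequality, H\"older's inequality and \eqref{eq:mom} give
\[
\E\Var(T\mid\bar\xi)\lesssim n^{6/7}(ne^{-cM_n})^{1/7}.
\]
This is $o(n)$, because $e^{cM_n}$ outgrows every power of $\log n$. The variable $\bar T=\E(T\mid\bar\xi)$ is independent of $O=(O_j)$. By \eqref{eq:close}, for $O$ in a set of probability tending to one, the following hold conditionally on $O$:
\begin{itemize}
\item $Z-\E(Z\mid O)$ is within $o(\sqrt n)$ of $\bar T$ in $L^2$, so that $\Var(Z\mid O)=n\ell'V_n\ell+o(n)$;
\item each $y_j$ lies in an interval of length $2M_n$, and $Y\le\log n$ for every value of $\bar\xi$.
\end{itemize}
Under A2(a) the same holds with $O$ trivial and $\bar T=T$. It suffices to prove normality of $Z$ given such an $O$, and we now condition on it.

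\textbf{2. Deterministic bounds.} Let $\Gamma$ denote any factor with $\log\Gamma\le(\log n)^{o(1)}$. Powers of $\log n$ and $\Gamma_{CM_n}$ are of this form. Let $\Delta_g$ and $\widetilde\Delta_l$ refer to two arbitrary families of replacement values. At every realisation,
\begin{equation}\label{eq:det}
\sum_g|\Delta_gZ|^s\le\Gamma n\quad(s=2,\tfrac73),\qquad|\Delta_gZ|\le\Gamma/\delta,\qquad\bigl\|(\widetilde\Delta_l\Delta_gZ)_{g\ne l}\bigr\|\le\Gamma/\delta ,
\end{equation}
where the last matrix has zero diagonal. The first bound follows from Lemmas~\ref{lem:response}(i) and~\ref{lem:spread}, because a difference quotient of $Q$ is an average of scores. The second holds because $\|\nabla L\|_\infty\le1$. The third is Lemma~\ref{lem:response}(ii), since removing the diagonal at most doubles a spectral norm.

Let $f$ be a vector-valued function of independent coordinates with $|f|^2\le\Gamma n$. Suppose that the matrix with columns $\Delta_lf$ always has norm at most $\Gamma/\delta$. Since $(\Delta_l|f|^2)_+\le2|f'\Delta_lf|$, the Efron--Stein inequality gives
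\begin{equation}\label{eq:quad}
\Var|f|^2\le\Gamma n/\delta^2=\Gamma n^{9/5}.
\end{equation}

\textbf{3. Stein's method.} Let $G\le n$ be the number of clusters and $\sigma^2=\Var Z$. Let $\xi^A$ be the data with $\xi_g$ replaced by $\xi_g'$ for $g\in A$. By Theorem~2.2 of Chatterjee (2008), the Wasserstein distance between $(Z-\E Z)/\sigma$ and $\mathcal N(0,1)$ is at most
\[
\frac{(\Var\Theta)^{1/2}}{\sigma^2}+\frac1{2\sigma^3}\sum_g\E|\Delta_gZ|^3,\qquad
\Theta=\frac12\sum_{A\subsetneq\{1,\dots,G\}}\frac{\sum_{g\notin A}\Delta_gZ(\xi)\,\Delta_gZ(\xi^A)}{\binom G{|A|}(G-|A|)} .
\]
The numerator in $\Theta$ is $(|f_+|^2-|f_-|^2)/4$, where $f_\pm=(\Delta_gZ(\xi)\pm\Delta_gZ(\xi^A))_{g\notin A}$. By \eqref{eq:det}, the bound \eqref{eq:quad} applies to $f_\pm$ as functions of the independent pairs $(\xi_l,\xi_l')$. The weights in $\Theta$ sum to at most $1+\log G$. So $(\Var\Theta)^{1/2}\le\Gamma n^{9/10}$. Also $\sum_g|\Delta_gZ|^3\le\Gamma n^{7/5}$.

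Pass to a subsequence along which $H_n\to H$ and $V_n\to V$. If $\ell'V\ell>0$, the distance above tends to zero. Otherwise $T/\sqrt n\to_p0$. In both cases $T/\sqrt n\Rightarrow\mathcal N(0,\ell'V\ell)$. The Cram\'er--Wold device and \eqref{eq:lin} complete the proof.\qed

\section{Auxiliary results}

\begin{lemma}[Pruning]\label{lem:prune}
Pruning removes at most $3\varphi n\log_2(3k)$ observations. Afterwards, every subset $N$ of a component $\cC$ is joined to $\cC\setminus N$ by at least $\varphi\min\{\vol(N),\vol(\cC\setminus N)\}$ edges, and every node that is not isolated has degree at least $\varphi d$.
\end{lemma}

\begin{proof}
Charge the deleted edges to the nodes of $N$, in proportion to $\mu$. Each time a node is charged, the $\mu$-measure of its component at least halves. That measure starts at no more than $3n$ and is never below $d$. So a node is charged at most $\log_2(3k)$ times, which gives the count. The other claims follow from the stopping rule, since $\mu(N)\ge\max\{\vol(N),d\}$ for nonempty $N$.
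\end{proof}

\begin{lemma}[Rank]\label{lem:rank}
If the $x_j$ are independent and bounded, $\Var(x_j)\succeq cI$ and $k\le(1-c)n$, then A3 holds for some $c_0>0$.
\end{lemma}

\begin{proof}
Fix a unit vector $\ell$ and a set $J$ of at most $\epsilon n$ observations, with $\epsilon\le c/2$. Delete the coordinates in $J$. The distance from $X\ell$ to $\A$ is then a convex $1$-Lipschitz function of the independent bounded variables $x_j'\ell$, with mean square at least $c(n-|J|-k)\ge c^2n/2$. Such functions have sub-Gaussian tails with a bounded constant (Talagrand, 1996). So the distance exceeds $c'\sqrt n$ except with probability $Ce^{-c'n}$, where $c'$ does not depend on $\epsilon$. For small $\epsilon$, take a union bound over $J$ and a finite net of $\ell$. This gives A3 with $c_0=\min(\epsilon,c'/4)$.
\end{proof}

For $\zeta\in\R^n$, let $\|\zeta\|_*$ be $|X'\zeta|/n$ plus the largest absolute average of $\zeta_j$ over the observations of a node. Put $\Lambda=\diag(f_j(0))$.

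\begin{lemma}[Maximum norm]\label{lem:max}
Assume A1, A3 and A4, and let $t\in\cS$. The entries of $t$, its slope and its centred effects are all $\lesssim\|\Lambda t\|_*$. The sum over observations of its squared centred effects is $\lesssim|t|^2$.
\end{lemma}

\begin{proof}
First let $t_j=\theta_{i(j)}-\theta_{e(j)}$. On a component, let $\mathsf P$ be the lazy random walk with edge weights $f_j(0)$ and stationary law $\pi$. The entries of $(I-\mathsf P)\theta$ are bounded by $C$ times the node averages of $\Lambda t$. By Lemma~\ref{lem:prune} and Cheeger's inequality (Sinclair and Jerrum, 1989), the spectral gap is at least $c\varphi^2$. So each row of $\mathsf P^m$ is within $\min(2,C\sqrt n\,e^{-c\varphi^2m})$ of $\pi$ in $\ell^1$. Summing $\theta-\pi'\theta=\sum_{m\ge0}\mathsf P^m(I-\mathsf P)\theta$ shows that the oscillation of $\theta$ is $\lesssim$ the largest absolute node average of $\Lambda t$.

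Now let $\widetilde X$ be the residual from the $\Lambda$-weighted projection of $X$ on $\A$. By the first part, the columns of $X-\widetilde X$ have effects $\lesssim1$. By A3, $\widetilde X'\Lambda\widetilde X\succeq cnI$. The slope of a general $t$ is
\[
\beta=(\widetilde X'\Lambda\widetilde X)^{-1}\{X'\Lambda t-(X-\widetilde X)'\Lambda t\},
\]
so $|\beta|\lesssim\|\Lambda t\|_*$. Apply the first part to $t-X\beta$. For the last claim, A3 gives $|\beta|^2\le C|t|^2/n$, and the spectral gap bounds the squared centred effects by $C\varphi^{-2}|t-X\beta|^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:centre}}

(a) Let $q_j$ be evaluated at $w=y-X\beta_n$. Let $\tilde q_j$ be its value when $x_j$ is replaced by $\tilde x_j$, which moves $w_j$ to $\tilde w_j=A_j+\tilde x_j'(B_j-\beta_n)$. Then $q_j-\tilde q_j=\omega_j(x_j-\tilde x_j)'(B_j-\beta_n)$, where
\begin{equation}\label{eq:omega}
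\omega_j=\int_0^1\frac{\partial q_j}{\partial w_j}\Big|_{tw_j+(1-t)\tilde w_j}\,dt,\qquad0\le\frac{\partial q_j}{\partial w_j}=\kappa(r_j)R_{jj}\le\kappa(r_j).
\end{equation}
Since $q\perp\A$, and $x_j$ and $\tilde x_j$ are exchangeable,
\[
0=\E S(\beta_n)=\sum_j\E[(x_j-\E x_j)q_j]=\tfrac12\sum_j\E[(x_j-\tilde x_j)(q_j-\tilde q_j)]=\tfrac12\sum_j\E[W_j(B_j-\beta_n)].
\]
By A3, some coordinate vector lies outside $\A$. For that $j$ we always have $R_{jj}>0$, so $\E W_j$ is positive definite.

(b) Here $L(-w)=L(w)$, so $\E Q$ is symmetric about $\beta_0$.

(c) In this part, constants do not depend on $h$. For small $|b|$, let $w_j$ be $\varepsilon_j-x_j'b$ minus its $\tau$-quantile. We use the local calculations in Appendix~A.3.2 of CGWW, which follow from Bayes' formula and a Taylor expansion. The density of $w_j$ is bounded below near zero. The function $m_j(t)=\E[x_j\mid w_j=t]$ is Lipschitz near zero and bounded, so $|m_j(t)-m_j(0)|\le C|t|$. Finally,
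\[
\E[x_j\psi_\tau(w_j)]=-H_{(j)}b+O(|b|^2),\qquad H_{(j)}=\E[f_j(0\mid x_j)(x_j-\bar x_j)(x_j-\bar x_j)']\succeq c_0^2I,
\]
where $\bar x_j$ is the density-weighted mean of $x_j$.

The subtracted quantile and $m_j(0)$ depend only on the worker. Hence $S(\beta_0+b)=X'q(w)$ and $\sum_jm_j(0)q_j=0$. By independence and $\E\psi_\tau(w_j)=0$,
\[
\E S(\beta_0+b)=\sum_j\E[x_j\psi_\tau(w_j)]+O\Bigl(\E\sum_j|w_j|\,|q_j-\psi_\tau(w_j)|\Bigr).
\]
The last sum equals $\sum_j\rho_\tau(w_j)-w'q$. Moreover $w'q=r'q\ge\sum_j\rho_\tau(r_j)-nh/\pi$, because $|r|\,|\psi(r)-\psi_\tau(r)|\le h/\pi$. So the sum is at most $\mathcal J+nh/\pi$, where
\[
\mathcal J=\max_{v\in\A}\Bigl\{-\sum_j\mathcal L_j(v_j)\Bigr\},\qquad\mathcal L_j(t)=\rho_\tau(w_j-t)-\rho_\tau(w_j).
\]
This identity for the improvement in fit is the one used by CGWW.

We have $\E\mathcal L_j(t)\ge c\min(t^2,1)$ and $|\mathcal L_j(t)-\E\mathcal L_j(t)|\le\min(|t|,1)(|w_j|+C)$. So $\E e^{-\lambda\mathcal L_j(t)}\le1$ for all $t$ and a small fixed $\lambda>0$. The maximum in $\mathcal J$ is attained at a $v$ that interpolates, and is determined by, $k'=\dim\A\le k$ of the $w_j$. Sum over the choices of these observations and condition on their values. This gives $\E e^{\lambda\mathcal J}\le\binom n{k'}C^{k'}$, so $\E\mathcal J\le Cnd^{-1}\log d$. Therefore
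\[
b'\E S(\beta_0+b)/n\le-c_0^2|b|^2+C|b|^3+C|b|(d^{-1}\log d+h).
\]
The right side is negative when $|b|$ is a large multiple of $d^{-1}\log d+h$, provided that this radius is small. Convexity of $\E Q$ places $\beta_n$ inside that sphere.\qed

\section{Proof of Theorem~\ref{thm:var}}\label{app:var}

With arbitrarily high probability, $\bar b$ is one of a bounded number of nonrandom points $b_n=\beta_n+O(n^{-1/2})$. So we may replace $\bar b$ by such a point; this is Le Cam's discretisation. Fix a unit vector $\ell$, and condition on $O$ as in Appendix~\ref{app:normal}.

Let $Z^{(g)}$ be $Z$ computed from $Q^{(g)}$. It does not depend on $\xi_g$. Put $N_g=Z-Z^{(g)}=-\ell'J_g$ and $\Psi_g=\min(N_g^2,\bar J^2)$. Then $\ell'\widehat V\ell\ge n^{-1}\sum_g\Psi_g$. Write $\E_g$ for the expectation over $\xi_g$ alone.

\textbf{1. Conditional means.} Let $o_g$ be the oscillation of $Z$ as $\xi_g$ varies, and suppose that $o_g\le\bar J/3$. Either $|N_g|\le\bar J$ for all values of $\xi_g$, or $|N_g|\ge2\bar J/3$ for all of them. In both cases $\E_g\Psi_g\ge\Var_gZ$. By \eqref{eq:det}, $\sum_go_g^{7/3}\le\Gamma n$. So the clusters with $o_g>\bar J/3$ contribute at most $\Gamma n\bar J^{-1/3}=o(n)$ to $\sum_g\Var_gZ$.

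Next, $\sum_g\Var_gZ=\frac12\E(|f|^2\mid\xi)$, where $f_g=\Delta_gZ-\widetilde\Delta_gZ$ uses two independent replacements. By \eqref{eq:quad}, this sum is within $o_p(n)$ of its mean, which is at least $\Var Z$. Hence
\[
\sum_g\E_g\Psi_g\ge n\ell'V_n\ell-o_p(n).
\]

\textbf{2. Fluctuations.} The operators $\mathsf D_g=I-\E_g$ are commuting orthogonal projections in $L^2$. So
\[
\E\Bigl(\sum_g\mathsf D_g\Psi_g\Bigr)^2=\sum_{g,l}\E[(\mathsf D_l\mathsf D_g\Psi_g)(\mathsf D_g\mathsf D_l\Psi_l)]\le\sum_g\sum_l\E(\mathsf D_l\Psi_g)^2 .
\]
Let $\bar N_g$ be $N_g$ truncated to $[-\bar J,\bar J]$, so that $\Psi_g=\bar N_g^2$. Truncation is monotone and $1$-Lipschitz. Therefore
\[
\sum_l\E(\mathsf D_l\Psi_g)^2\le2\bar J^2\sum_l\E[\Delta_l\bar N_g\,\Delta_lN_g]=4\bar J^2\,\E\Bigl[\bar N_g\sum_l\mathsf D_lN_g\Bigr]\le4\bar J^3\,\E\Bigl|\sum_l\mathsf D_lN_g\Bigr| .
\]
Lemma~\ref{lem:response} holds for every subspace, so $Z^{(g)}$ also satisfies the last two bounds in \eqref{eq:det}. The squared Frobenius norm of a $G\times G$ matrix is at most $G$ times its squared spectral norm. Hence
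\[
\E\Bigl(\sum_l\mathsf D_lN_g\Bigr)^2=\sum_{l,l'}\E(\mathsf D_l\mathsf D_{l'}N_g)^2\le\sum_l\E(\Delta_lN_g)^2+\sum_{l\ne l'}\E(\Delta_l\Delta_{l'}N_g)^2\le\Gamma n/\delta^2 .
\]
Thus $\E(\sum_g\mathsf D_g\Psi_g)^2\le\Gamma\bar J^3n^{3/2}/\delta=n^{19/10+o(1)}$.

The two steps give $\ell'\widehat V\ell\ge\ell'V_n\ell-o_p(1)$ for every nonrandom sequence of unit vectors. Apply this in the direction $H_n^{-1}\ell$. Since $\|\widehat V\|\le\bar J^2$, replacing $H_n$ by $\widehat H$ costs $O_p(\bar J^2n^{-1/10})=o_p(1)$. The coverage statement now follows from Theorem~\ref{thm:clt}.\qed

\section{Proof of Theorem~\ref{thm:bc}}

Write $h=h_n$, $\vartheta=\eta/4$ and $\varrho=hn^{-\vartheta}$. By A5, $d^{-1/2}+h^2\le2\varrho n^{-\vartheta}$ and $1/(dh)\le n^{-2\eta}$. Let $t\in\cS$ denote the deviation of a fit from the true quantiles, and let $\Phi(t)$ be the corresponding value of the parameter minus $\Phi_0$.

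For a basis matrix $\mathsf Z$ of $\cS$, put $\mathsf M=\mathsf Z(\mathsf Z'\Lambda\mathsf Z)^{-1}\mathsf Z'$. As $\Lambda\mathsf M\zeta-\zeta\perp\cS$, Lemma~\ref{lem:max} gives $\|\mathsf M\zeta\|_\infty\lesssim\|\zeta\|_*$. By Lemma~\ref{lem:prune}, then, $\mathsf M_{jj}\lesssim1/d$, and so $\|t\|_\infty\lesssim d^{-1/2}|t|$ on $\cS$. Evaluating $D\Phi_0$ at node indicators and at the columns of $X$ gives $\|\Lambda\chi\|_*\le C/n$. Hence $\|\chi\|_\infty\lesssim1/n$ and $\sigma_n\lesssim n^{-1/2}$. For a slope contrast, $\chi=\widetilde X(\widetilde X'\Lambda\widetilde X)^{-1}\ell$, so $|\chi|^2\asymp1/n$.

\textbf{1. A good event.} Fix $\lambda$, and let $\omega_j$ be $\lambda$ if $j$ is kept and zero otherwise. For small $|t|$, $\E\widetilde\psi(\varepsilon_j-t)=\tau-\Pr(\varepsilon_j\le t)+O(h^s)$. So there are numbers $\iota_j=O(h^s)$ with $\E\widetilde\psi(\varepsilon_j-\iota_j)=0$. Put
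\[
G_j(t)=\omega_j\widetilde\psi(\varepsilon_j-\iota_j-t),\qquad N_j=G_j'(0)+f_j(0),\qquad I_j=\ind(|\varepsilon_j|\le3h).
\]
Then $\E G_j(0)=0$ and $\E N_j=O(h)$. For $|t|\le h$ and $\nu\ge1$,
\begin{equation}\label{eq:G}
|G_j^{(\nu)}(t)|\le C_\nu h^{-\nu}I_j,\qquad|G_j(t)-\omega_j\psi_\tau(\varepsilon_j)|\le CI_j .
\end{equation}
Except with probability smaller than every power of $1/n$, the following hold for all $t,\tilde t\in\cS$:
\begin{equation}\label{eq:good}
\|G(0)\|_*\lesssim d^{-1/2},\quad\|(I_j)\|_*\le Ch,\quad\Bigl|\sum_jN_jt_j\tilde t_j\Bigr|\le n^{-2\vartheta}|t||\tilde t|,\quad\sum_jI_jt_j^2\le Ch|t|^2 .
\end{equation}
The first two follow from Hoeffding's and Bernstein's inequalities, since degrees are at least $\varphi d$. For the last two, take an orthonormal basis of $\cS$. The forms with weights $N_j$ and $I_j/h$ become sums over clusters of independent matrices, whose norms and total variance are $\lesssim1/(dh)$. The matrix Bernstein inequality (Tropp, 2012) bounds their deviations from their means by $\lesssim(dh)^{-1/2}$.

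\textbf{2. The root.} Work on the event \eqref{eq:good}. On $\cS$ define $\mathsf Nt=\mathsf M(N\odot t)$. This operator has norm $\lesssim1$ for the maximum norm and at most $Cn^{-2\vartheta}$ for the Euclidean norm. Its $\nu$th power thus has maximum norm at most $\sqrt n(Cn^{-2\vartheta})^\nu$. Using the first bound for finitely many powers and the second for the rest, $(I-\mathsf N)^{-1}$ has maximum norm $\lesssim1$.

Put $\mathcal R_j(t)=G_j(t_j)-G_j(0)-G_j'(0)t_j$. The equation $G(t)\perp\cS$ is equivalent to
\[
t=\mathcal T(t):=(I-\mathsf N)^{-1}\mathsf M\{G(0)+\mathcal R(t)\}.
\]
By \eqref{eq:G} and \eqref{eq:good}, $\|\mathcal T(0)\|_\infty\lesssim\varrho n^{-\vartheta}$, and $\mathcal T$ has Lipschitz constant $\lesssim n^{-\vartheta}$ on the ball $\|t\|_\infty\le\varrho$. So this ball contains a unique root $\hat t$, and $\|\hat t\|_\infty\lesssim\varrho n^{-\vartheta}$.

The actual estimating equation is $G(t-\iota)\perp\cS$. The extra term $G(t-\iota)-G(t)$ has $\|\cdot\|_*$-norm $O(h^s)$ and Lipschitz constant $O(h^{s-1})$. The actual equation therefore has a unique root in the ball too, within $\lesssim h^s$ of $\hat t$. The same argument with $s=2$ gives a root of the pilot equation of size $\lesssim\varrho n^{-\vartheta}$, and by convexity that root is the pilot. So the root in the ball is the one selected. Its value of $\Phi$ differs from $\Phi(\hat t)$ by $\lesssim h^s\le n^{-1/2-\eta}$.

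\textbf{3. The bias is a polynomial in $\lambda$.} Let $\nu_0=\lceil4/\vartheta\rceil$. In $\mathcal T$, truncate the Neumann series and the Taylor series of $\mathcal R$ at order $\nu_0$, and iterate $\nu_0$ times from zero. On the good event, the result $t^*$ is within $n^{-2}$ of $\hat t$.

The variable $P=\Phi(t^*)$ is a polynomial in the $G_j^{(\nu)}(0)$, $0\le\nu\le\nu_0$. Its coefficients are nonrandom and do not involve $\lambda$. Its degree is at most some $m_0$ depending only on $\eta$, and $|P|\le n^C$ always. It vanishes when $G(0)=0$, so every monomial contains a factor $G_j(0)$.

If a monomial has degree $\nu_g\ge1$ in cluster $g$, the thinning weight of that cluster contributes $\lambda^{\nu_g-1}$ to its expectation. So $\E P=\mathfrak p(\lambda)$ for a polynomial $\mathfrak p$ of degree less than $m_0$. The constant term comes from monomials of degree at most one in each cluster. Each of these contains an independent factor $G_j(0)$ with mean zero. Hence $\mathfrak p(0)=0$. As the $m$th difference of $\mathfrak p$ vanishes,
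\begin{equation}\label{eq:cancel}
\sum_{\lambda=1}^m(-1)^{\lambda-1}\binom m\lambda\mathfrak p(\lambda)=0 .
\end{equation}

\textbf{4. Fluctuations.} Put $\widehat\Lambda=\diag\{-G_j'(\hat t_j)\}$, whose entries are $f_j(0)-N_j+O(\varrho h^{-2}I_j)$. Define $\check\chi\in\cS$ by $\check\chi'\widehat\Lambda t=D\Phi(\hat t)[t]$ for $t\in\cS$. On $\cS$, the operator $\mathsf M\widehat\Lambda$ differs from $I-\mathsf N$ by $\lesssim n^{-\vartheta}$ in both operator norms. By Lemma~\ref{lem:max}, $\|\mathsf M\widehat\Lambda\check\chi-\chi\|_\infty\lesssim\varrho/n$. Therefore
\begin{equation}\label{eq:chi}
\|\check\chi\|_\infty\lesssim1/n,\qquad|\check\chi-\chi|\lesssim n^{-1/2-\vartheta}.
\end{equation}

Redraw the errors and the thinning weight of cluster $g$, and mark the new quantities with a superscript $g$. Suppose that both samples satisfy \eqref{eq:good}. Put $v=\hat t^g-\hat t$ and $\zeta=G^g(\hat t^g)-G(\hat t^g)$. The vector $\zeta$ is bounded and supported on $g$. Subtracting the two estimating equations gives
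\[
t'\widehat\Lambda v=t'\zeta+O\Bigl(h^{-2}\sum_j|t_j|I_jv_j^2\Bigr)\qquad(t\in\cS).
\]
With $t=v$, \eqref{eq:good} gives $c|v|^2\le v'\zeta\lesssim d^{-1/2}|v|$, so $|v|^2\lesssim1/d$. With $t=\check\chi$, and Lemma~\ref{lem:max} for the quadratic part of $\Phi$,
\[
|\Phi(\hat t^g)-\Phi(\hat t)-\check\chi'\zeta|\lesssim1/(ndh)\le n^{-1-2\eta}.
\]
By \eqref{eq:G}, $\zeta_j$ equals the change in $\omega_j\psi_\tau(\varepsilon_j)$ up to $O(I_j+I_j^g)$. The bad events are negligible because $|P|\le n^C$. The Efron--Stein inequality and \eqref{eq:chi} now give
\[
\E\Bigl\{P-\mathfrak p(\lambda)-\sum_j\chi_j\omega_j\psi_\tau(\varepsilon_j)\Bigr\}^2\lesssim n^{-1-2\vartheta}+h/n+n^{-1-4\eta}\lesssim n^{-1-2\vartheta}.
\]

\textbf{5. Conclusion.} With probability tending to one, all the thinned samples satisfy \eqref{eq:good}. Average over them and use \eqref{eq:cancel}:
\[
\widehat\Phi-\Phi_0=\sum_j\chi_j\bar\omega_j\psi_\tau(\varepsilon_j)+o_p(n^{-1/2}).
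\]
The combined weights $\bar\omega_j$ are constant within clusters, independent across clusters and independent of the data. They have mean one and variance $O(1/R_n)$. Replacing them by one costs $O_p(\sigma_nR_n^{-1/2})$. The cluster sums of $\chi_j\psi_\tau(\varepsilon_j)$ are independent, centred and $\lesssim1/n=o(\sigma_n)$. So the Lindeberg--Feller theorem applies, and the sum of their squares is $\sigma_n^2\{1+o_p(1)\}$.

Finally, the proof of \eqref{eq:chi} applies to $\widehat\chi$. By \eqref{eq:G} and the triangle inequality, $\widehat\sigma$ differs from the square root of that sum of squares by at most
\[
C|\widehat\chi-\chi|+C\Bigl(\sum_j\chi_j^2I_j\Bigr)^{1/2}=o_p(n^{-1/2}).
\]
Hence $\widehat\sigma/\sigma_n\to_p1$.\qed

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Abowd, J., F. Kramarz, and D. Margolis (1999): High wage workers and high wage firms, \emph{Econometrica}, 67, 251--333.
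\item Angrist, J., V. Chernozhukov, and I. Fern\'andez-Val (2006): Quantile regression under misspecification, with an application to the U.S. wage structure, \emph{Econometrica}, 74, 539--563.
\item Arellano, M., A. Higgins, and M. Weidner (2026): Quantile methods in large panels with fixed effects, arXiv:2610.38665.
\item Bonhomme, S., K. Jochmans, W. Newey, and M. Weidner (2026): Higher-order Neyman orthogonality in moment-condition models, arXiv:2605.10842.
\item Cattaneo, M., M. Jansson, and W. Newey (2018): Inference in linear regression models with many covariates and heteroscedasticity, \emph{Journal of the American Statistical Association}, 113, 1350--1361.
\item Chatterjee, S. (2008): A new method of normal approximation, \emph{Annals of Probability}, 36, 1584--1610.
\item Chiang, H., A. Galvao, C.-M. Wei, and W. B. Wu (2026): Two-way fixed-effects panel quantile regression, arXiv:2611.35144.
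\item Chiang, H. and W. B. Wu (2026): Bias correction and inference for panel quantile regression, arXiv:2610.36443.
\item Dhaene, G. and K. Jochmans (2015): Split-panel jackknife estimation of fixed-effect models, \emph{Review of Economic Studies}, 82, 991--1030.
\item Efron, B. and C. Stein (1981): The jackknife estimate of variance, \emph{Annals of Statistics}, 9, 586--596.
\item Fernandes, M., E. Guerre, and E. Horta (2021): Smoothing quantile regressions, \emph{Journal of Business and Economic Statistics}, 39, 338--357.
\item Galvao, A., J. Gu, and S. Volgushev (2020): On the unbiased asymptotic normality of quantile regression with fixed effects, \emph{Journal of Econometrics}, 218, 178--215.
\item Galvao, A. and K. Kato (2016): Smoothed quantile regression for panel data, \emph{Journal of Econometrics}, 193, 92--112.
\item Higgins, A. (2026): Jackknife inference for fixed effects models, arXiv:2602.21903.
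\item Hjort, N. and D. Pollard (1993): Asymptotics for minimisers of convex processes, arXiv:1107.3806.
\item Jochmans, K. and M. Weidner (2019): Fixed-effect regressions on network data, \emph{Econometrica}, 87, 1543--1560.
\item Kannan, R., S. Vempala, and A. Vetta (2004): On clusterings: good, bad and spectral, \emph{Journal of the ACM}, 51, 497--515.
\item Kato, K., A. Galvao, and G. Montes-Rojas (2012): Asymptotics for panel quantile regression models with individual effects, \emph{Journal of Econometrics}, 170, 76--91.
\item Kline, P., R. Saggio, and M. S\o lvsten (2020): Leave-out estimation of variance components, \emph{Econometrica}, 88, 1859--1898.
\item Koenker, R. (2004): Quantile regression for longitudinal data, \emph{Journal of Multivariate Analysis}, 91, 74--89.
\item Lei, L., P. Bickel, and N. El Karoui (2018): Asymptotics for high dimensional regression M-estimates: fixed design results, \emph{Probability Theory and Related Fields}, 172, 983--1079.
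\item Li, M., Z. Shi, and Y. Zheng (2024): Bagging the network, arXiv:2410.23852.
\item Louart, C. (2026): A central limit theorem for regularized M-estimators, arXiv:2608.15034.
\item Nesterov, Y. and A. Nemirovskii (1994): \emph{Interior-Point Polynomial Algorithms in Convex Programming}, SIAM.
\item Rosen, A. (2012): Set identification via quantile restrictions in short panels, \emph{Journal of Econometrics}, 166, 127--137.
\item Schucany, W., H. Gray, and D. Owen (1971): On bias reduction in estimation, \emph{Journal of the American Statistical Association}, 66, 524--533.
\item Sinclair, A. and M. Jerrum (1989): Approximate counting, uniform generation and rapidly mixing Markov chains, \emph{Information and Computation}, 82, 93--133.
\item Talagrand, M. (1996): A new look at independence, \emph{Annals of Probability}, 24, 1--34.
\item Tropp, J. (2012): User-friendly tail bounds for sums of random matrices, \emph{Foundations of Computational Mathematics}, 12, 389--434.
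\item Verdier, V. (2020): Estimation and inference for linear models with two-way fixed effects and sparsely matched data, \emph{Review of Economics and Statistics}, 102, 1--16.
\item Yitzhaki, S. (1996): On using linear regressions in welfare economics, \emph{Journal of Business and Economic Statistics}, 14, 478--486.
\end{list}}

\end{document}
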